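\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\be}{\mathbf e}

\title[Small symplectic four-manifolds with positive signature]{Small symplectic four-manifolds with positive signature and cyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\ge1$ we construct minimal symplectic four-manifolds with fundamental group $\Z/m$, signature $1$ and Euler characteristic $19$. The smallest previously known value was $31$. The universal covers are exotic copies of $(10m-1)\CP\#(9m-1)\CPb$; in particular there is an exotic symplectic $9\CP\#8\CPb$. More generally, we realize every pair with $\sigma\ge1$ and $\chi_h\ge3\sigma+2$, for every finite cyclic group. The positive signature comes from six linear tori through one point of the four-torus.
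\end{abstract}

\maketitle

\section{Introduction}

Write $e$ for the Euler characteristic and $\sigma$ for the signature, and put $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$.

\subsection*{Previous results}
Using the Cartwright--Steger surface, Akhmedov, Park, Sakall{\i} and Yeung \cite{APSY1} constructed minimal symplectic four-manifolds with $\pi_1\cong\Z/m$ and $(e,\sigma)=(43,1)$ for every $m\ge2$. In \cite{APSY2} they improved this to
\[
(e,\sigma,\chi_h,c_1^2)=(31,1,8,65),
\]
with universal cover an exotic $(16m-1)\CP\#(15m-1)\CPb$. To our knowledge this is the best previous result.

The smallest simply connected minimal symplectic examples we know in the literature, apart from $\CP$, have $\chi_h=9$ for $\sigma=1$ and $\chi_h=10$ for $\sigma=2$ \cite{ASY}, and $\chi_h=15$ for $\sigma=3$ \cite{AS}. In signature zero, Baykur \cite{Bay} has recently reached $\chi_h=2$.

\subsection*{New results}

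\begin{theorem}\label{thm:main}
Let $s\ge1$, $\chi\ge 3s+2$ and $m\ge1$ be integers. There are infinitely many closed minimal symplectic four-manifolds $Z$ with
\[
\pi_1(Z)\cong\Z/m,\qquad \sigma(Z)=s,\qquad \chi_h(Z)=\chi,
\]
whose universal covers are minimal, pairwise nondiffeomorphic, and homeomorphic but not diffeomorphic to
\[
(2m\chi-1)\,\CP\ \#\ (2m\chi-ms-1)\,\CPb .
\]
In particular, for every $m\ge1$ there are such manifolds with
\[
(e,\sigma,\chi_h,c_1^2)=(19,1,5,41).
\]
Their universal covers are exotic copies of $(10m-1)\CP\#(9m-1)\CPb$ with free symplectic $\Z/m$-actions.
\end{theorem}

For $m=1$ this lowers the values $\chi_h=9,10,15$ above to $5,8,11$. We do not claim that $19$ is optimal: in signature one, the values $e=3,7,11,15$ are not decided here. For very large signature, better ratios $\sigma/\chi_h$ are known in the simply connected case \cite{RU}.

The main new ingredient is the following block.

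\begin{theorem}\label{thm:block}
There is a closed minimal symplectic four-manifold $X$ with
\[
(e,\sigma,\chi_h,c_1^2)=(11,1,3,25)
\]
containing a Lagrangian torus $T$ with these properties.
\begin{enumerate}
\item An embedded torus $T^*$ of square zero meets $T$ transversally in one point.
\item For a suitable parallel copy $T'$ of $T$, the image of $\pi_1(T')$ normally generates $\pi_1(X\setminus T)$.
\end{enumerate}
\end{theorem}

We build $X$ by cutting $T^4\#\CPb$ open along six tori, cutting a second four-torus open along two tori, and gluing the eight resulting faces in pairs. All computations can be checked by hand.

To pass from Theorem~\ref{thm:block} to Theorem~\ref{thm:main} we use the following result from two recent preprints. It is our only nonclassical input.

\begin{theorem}[{\cite[Sections 3--4]{Bay} for $n=2$; \cite[Section 11]{APY} for $n\ge3$}]\label{thm:input}
For every $n\ge2$ there is a symplectic four-manifold $B_n$, homeomorphic to $\#_{2n-1}(S^2\times S^2)$, which contains a symplectic torus of square zero with simply connected complement.
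\end{theorem}

Thus $\sigma(B_n)=0$ and $\chi_h(B_n)=n$, and $B_n$ is minimal because its form is even. We use $B_n$ with $n=\chi-3s$.

\subsection*{Sources of ideas}
Blowing up multiple points of arrangements of elliptic curves to obtain large Chern ratios is an idea of Hirzebruch \cite{Hir}. Our gluing is a version of Symington's three-fold and four-fold sums \cite{Sym,MS}; see also \cite{FMZ}. We prove the version we need, since we glue a manifold to itself and need its canonical class. Lemma~\ref{lem:straight} uses the description of planes in $\R^4$ employed by Gluck and Warner \cite{GW}. Introducing $\Z/m$ by a torus bundle, and lifting a surface of odd square to the cover, follow \cite{Gompf,APSY1}.

Throughout, we identify cohomology classes with their Poincar\'e duals, and $K$ denotes the canonical class.

\section{Gluing along intersecting surfaces}

\begin{lemma}\label{lem:straight}
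Suppose finitely many symplectic surfaces in a symplectic four-manifold meet pairwise transversally and positively at a point. After isotopies through symplectic surfaces, supported in a small ball and creating no new intersections, they are complex lines in a Darboux chart at that point. If there are two surfaces, these lines can be taken to be the coordinate axes.
\end{lemma}

\begin{proof}
After a $C^1$-small isotopy, the surfaces are linear planes $P_i$ in a Darboux chart $(\C^2,\omega_0)$. Oriented planes correspond bijectively to unit bivectors $(x+y)/\sqrt2$, with $x$ and $y$ in the unit spheres of $\Lambda^+$ and $\Lambda^-$. Let $P_i$ correspond to $(x_i,y_i)$. Then:
\begin{itemize}
\item $\omega_0$ is positive on $P_i$ exactly when $x_i$ lies in the open hemisphere centered at $\omega_0/|\omega_0|$;
\item $P_i$ is a complex line exactly when $x_i$ is the center;
\item $P_i$ and $P_j$ are positively transverse exactly when $\langle x_i,x_j\rangle>\langle y_i,y_j\rangle$.
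\end{itemize}
Radial contraction of the hemisphere to its center does not increase distances. Apply it to the $x_i$, keeping the $y_i$ fixed. We obtain paths $P_i(t)$, $0\le t\le1$, of pairwise positively transverse symplectic planes ending at complex lines. Two distinct complex lines can be moved further to the axes.

Choose smooth paths $g_i(t)\in SO(4)$ with $g_i(0)=1$ and $g_i(t)P_i=P_i(t)$. Choose a function $\rho(r)\in[0,1]$ which equals $1$ near $0$, vanishes beyond a small radius, and has $|r\rho'(r)|$ uniformly small. Replace $P_i$ by
\[
\{g_i(\rho(|v|))\,v: v\in P_i\}.
\]
These surfaces meet each sphere about the origin in disjoint circles. Their tangent planes are uniformly close to the planes $P_i(\rho)$, so they are symplectic. Replacing $\rho$ by $t\rho$ gives the isotopy.
\end{proof}

Let $(V,\omega)$ be a closed symplectic four-manifold, possibly disconnected. Let $D=\bigcup D_i$ be a finite union of closed connected embedded symplectic surfaces, having only positive transverse double points. We call these points \emph{corners}. \emph{Gluing data} consist of the following.

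\begin{itemize}
\item[(G1)] A fixed-point-free involution $i\mapsto\bar\imath$ of the indices, such that $D_i$ and $D_{\bar\imath}$ have equal area, and orientation-preserving diffeomorphisms $\phi_i:D_i\to D_{\bar\imath}$ with $\phi_{\bar\imath}=\phi_i^{-1}$.
\item[(G2)] An ordering of the two branches at each corner, and a partition of the corners into cyclically ordered lists of length three (\emph{triangles}) or four (\emph{squares}). A corner with branches $D_i,D_j$, in this order, has \emph{type} $(i,j)$. If $x$ has type $(i,j)$, we require the next corner in its list to be $\phi_j(x)$ and to have type $(\bar\jmath,k)$ for some $k$.
\item[(G3)] The condition $D_i^2+D_{\bar\imath}^2+\tau_i=0$ for every $i$, where $\tau_i$ is the number of corners on $D_i$ that belong to triangles.
\end{itemize}

Let $\check V$ be $V$ cut open along $D$. That is, each smooth point of $D$ is replaced by its circle of normal directions, and each corner by a torus. The boundary of $\check V$ is a union of \emph{faces} $F_i$. The face $F_i$ is a circle bundle over the surface $\check D_i$ obtained from $D_i$ by replacing each corner by a boundary circle. Its fibers are meridians of $D_i$.

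\begin{proposition}\label{prop:glue}
Suppose we are given gluing data and an embedded symplectic surface $C\subset V$ in the class $K_V+[D]$, such that $C\cup D$ has only positive transverse double points. Straighten these points by Lemma~\ref{lem:straight}. Then the faces can be identified by bundle maps $F_i\to F_{\bar\imath}$, covering maps isotopic to the $\phi_i$ relative to the corners, so that the quotient $X$ of $\check V$ is a closed symplectic four-manifold containing $(V\setminus D,\omega)$. Moreover:
\begin{enumerate}
\item[(a)] The corner tori of each list become a single torus. It has a neighborhood $(\text{disk})\times T^2$ in which the faces lie over three or four rays, in the order given by the list. For a square, the fibers of opposite faces are parallel circles in $T^2$.
\item[(b)] The cut-open surface $\check C$ closes up to a symplectic surface $\Sigma\subset X$, and
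\[
K_X=[\Sigma]+\sum_j n_j[R_j],
\]
where the $n_j$ are integers and the $R_j$ are embedded tori of square zero, disjoint from each other and from $\Sigma$.
\item[(c)] $e(X)=e(V)-e(D)$, $e(\Sigma)=-2C^2$ and $K_X^2=C^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the form on $\check V$.}
In the chart at each double point write $z_k=\sqrt{2h_k}\,e^{i\theta_k}$, so that
\[
\omega=dh_1\wedge d\theta_1+dh_2\wedge d\theta_2.
\]
Let $N_i$ be the normal bundle of $D_i$, and let $\pi:S(N_i)\to D_i$ be its circle bundle. The symplectic neighborhood theorem, applied relative to these charts, identifies a punctured neighborhood of $D_i$ with
\[
\bigl(S(N_i)\times(0,\varepsilon),\ \pi^*\omega+d(h\eta_i)\bigr).
\]
Here $\eta_i$ is a connection form, and in each chart $h$ and $\eta_i$ are the $h_k$ and $d\theta_k$ of the normal coordinate. Allowing $h=0$, and $h_1,h_2\ge0$ at the corners, makes $\check V$ a symplectic manifold with corners. Its form restricts to $\pi^*\omega$ on each face.

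\smallskip
\emph{Step 2: the model for a list.}
Give $\R^2\times T^2$ the form $\sum dh_k\wedge d\theta_k$. A matrix $A\in SL(2,\Z)$ acts symplectically by $(h,\theta)\mapsto(Ah,(A^{t})^{-1}\theta)$. Consider the cyclically ordered vectors $v_j$ given by
\[
(1,0),\ (0,1),\ (-1,-1)\qquad\text{or}\qquad (1,0),\ (0,1),\ (-1,0),\ (0,-1)
\]
for a triangle or a square respectively. They satisfy $v_{j-1}+v_{j+1}=-a\,v_j$, with $a=1$ for a triangle and $a=0$ for a square.

Near the $j$th corner of the list, $\check V$ is a neighborhood of the vertex of a quadrant, times $T^2$. Use the matrix with columns $v_{j-1},v_j$ to place it over the cone spanned by these vectors, with the face of the first branch over $v_{j-1}$. These pieces fill a neighborhood of $\{0\}\times T^2$. The fibers of the face over a ray are the characteristic circles of that hypersurface, and these depend only on the line containing the ray. This will give (a).

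We compute the induced identification of faces over the ray $v_j$. Write points of the two adjacent cones as $hv_{j-1}+rv_j$ and $h'v_{j+1}+r'v_j$. Let $\theta,\psi,\theta',\psi'$ be the angles conjugate to $h,r,h',r'$. Thus $\theta,\theta'$ are fiber angles, while $(r,\psi)$ and $(r',\psi')$ are polar coordinates on the two surfaces being identified. As linear coordinates on $\R^2$, we have $h=-h'$ and $r=r'-ah'$. The identity $h\,d\theta+r\,d\psi=h'd\theta'+r'd\psi'$ shows that the faces $h=0$ and $h'=0$ are identified by
\begin{equation}\label{eq:local}
r'=r,\qquad\psi'=\psi,\qquad\theta'=-\theta-a\psi .
\end{equation}

\smallskip
\emph{Step 3: extension over the faces.}
By adjunction, $C\cdot D_i=-e(\check D_i)=C\cdot D_{\bar\imath}$. Isotope $\phi_i$, fixing its values at the corners, so that it carries $C\cap D_i$ to $C\cap D_{\bar\imath}$ and is the identity in the chart coordinates near all double points. By (G1) and the relative Moser theorem, we may also make it area preserving.

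A bundle map $\Phi_i$ over $\phi_i$ satisfying $\Phi_i(e^{it}\nu)=e^{-it}\Phi_i(\nu)$ is the same thing as a unit section $\nu\otimes\Phi_i(\nu)$ of $N_i\otimes\phi_i^*N_{\bar\imath}$. Formula \eqref{eq:local} prescribes this section around each corner, with winding number $-a$. Near $C\cap D_i$ we prescribe it by $\theta'=-\theta$. The section extends over $\check D_i$ exactly when the sum $-\tau_i$ of the winding numbers equals the degree $D_i^2+D_{\bar\imath}^2$. This is (G3). Choose an extension for each pair of faces, and let $X$ be the quotient.

The map $\Phi_i$ preserves the restricted two-forms and reverses the orientations of their kernels. By the neighborhood theorem for hypersurfaces, away from the corner tori it extends to a symplectic identification of
\[
\bigl(F_i\times(-\varepsilon,0],\ \pi^*\omega+d(h\eta_i)\bigr)
\]
with a collar of $F_{\bar\imath}$. Over small annuli around the corners, Step 2 already provides such an identification. Near $C\cap D_i$, one is given by $(h',\theta')=(-h,-\theta)$. We keep these choices. This is possible because the Moser isotopy in the neighborhood theorem is stationary where the forms already agree.

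These two-sided collars and the models of Step 2 give $X$ a smooth structure and a symplectic form. In the collars, $\check C$ closes up along the annuli $(\text{fiber})\times(-\varepsilon,\varepsilon)$. So $\Sigma$ is smooth and symplectic.

\smallskip
\emph{Step 4: the canonical class.}
Choose a compatible almost complex structure on $V$ which is standard in the charts and respects the splittings $TD_i\oplus N_i$. Since $c_1(V)=[D]-[C]$, the line bundle $\Lambda^2_{\C}TV$ is the tensor product of the line bundles of the $D_i$ with the conjugate of the line bundle of $C$. The product of their tautological sections is a section $\zeta$ which vanishes positively along $D$, negatively along $C$, and nowhere else.

After multiplying by a nowhere zero function, we may assume that near each corner
\[
\zeta=\mp z_1z_2\,\partial_{z_1}\wedge\partial_{z_2}=\pm\,\partial_{\theta_1}\wedge\partial_{\theta_2}.
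\]
Choose the signs so that all corners in a list give the same orientation of the torus $T^2$ of Step 2.

To first order along $D_i$ we have $\zeta=\partial_\theta\wedge w_i$, where $\partial_\theta$ generates the normal rotation and $w_i$ is a vector field on $D_i$, lifted horizontally. Away from the corners, $w_i$ vanishes only at the points of $C\cap D_i$, each with index $-1$.

The plane spanned by $\partial_\theta$ and $w_i$ is Lagrangian. An oriented Lagrangian plane trivializes $\Lambda^2_{\C}$ for every compatible complex structure, and the space of such structures is contractible. Hence $\zeta$ determines a trivialization of the pullback of $\Lambda^2_{\C}TX$ to $\check V\setminus\check C$. It has winding number $-1$ around $\check C$, and on $F_i$ it is given by the oriented planes $\langle\partial_\theta,w_i\rangle$.

On a glued face, the trivializations from the two sides correspond to the vector fields $w_i$ and $-\phi_i^*w_{\bar\imath}$. By our choice of signs, these point in the same direction near $\partial\check D_i$. They also have the same zeros, with the same indices. The angle between them is therefore homotopic, relative to the boundary, to a circle-valued function which is trivial outside thin neighborhoods of finitely many disjoint circles in $\check D_i\setminus C$.

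Let the $R_j$ be the tori lying over these circles, for all pairs of faces. They are disjoint from each other and from $\Sigma$, and have square zero. We have trivialized $\Lambda^2_{\C}TX$ off $\Sigma\cup\bigcup R_j$, with winding number $-1$ around $\Sigma$. This proves (b).

\smallskip
\emph{Step 5: characteristic numbers.}
The complement of $V\setminus D$ in $X$ is a disjoint union of circle bundles and tori, so $e(X)=e(V)-e(D)$. Similarly,
\[
e(\Sigma)=e(C)-C\cdot D=-C\cdot(K_V+C+D)=-2C^2 .
\]
By (b), $K_X^2=K_X\cdot\Sigma=\Sigma^2$. Adjunction in $X$ then gives $e(\Sigma)=-2K_X^2$, which proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:block}}

\subsection{Six tori}
Let $A_i\subset T^4=\R^4/\Z^4$ be the oriented subtorus spanned by the vectors $p_i,q_i$ in the table. The matrix on the right lists the intersection numbers $A_i\cdot A_j=\det(p_i,q_i,p_j,q_j)$.
\[
\begin{array}{c|cc}
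i&p_i&q_i\\ \hline
1&(1,0,0,0)&(0,1,0,0)\\
2&(1,0,0,2)&(0,1,-1,0)\\
3&(1,0,1,0)&(0,1,0,1)\\
4&(1,0,-1,0)&(0,1,-1,-1)\\
5&(2,-2,1,0)&(1,0,0,1)\\
6&(0,0,1,0)&(0,0,0,1)
\end{array}
\qquad\qquad
\begin{pmatrix}
0&2&1&1&1&1\\
2&0&3&1&1&1\\
1&3&0&4&1&1\\
1&1&4&0&3&1\\
1&1&1&3&0&2\\
1&1&1&1&2&0
\end{pmatrix}
\]
Every row of the matrix contains a $1$, so $p_i,q_i$ is a basis of $H_1(A_i)$. Distinct tori $A_i,A_j$ meet transversally and positively in $A_i\cdot A_j$ points, one of which is the origin. So away from the origin only consecutive tori meet, in $1,2,3,2,1$ points respectively. In particular, no other point lies on three tori. Summing the entries gives $(\sum[A_i])^2=48$.

Consider the constant form
\[
\omega=6\,dx_1\wedge dx_2+4\,dx_1\wedge dx_3+2\,dx_2\wedge dx_3+3\,dx_2\wedge dx_4+6\,dx_3\wedge dx_4 .
\]
Its Pfaffian is $24$, so it is symplectic and induces the standard orientation. The tori $A_1,\dots,A_6$ are symplectic, with areas $6,8,10,10,8,6$.

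Apply Lemma~\ref{lem:straight} at the origin, and blow up a small ball in which the six tori are complex lines. We obtain $V_1=T^4\#\CPb$, with exceptional sphere $E$ of some small area $\epsilon$. The proper transforms $D_1,\dots,D_6$ are symplectic tori of square $-1$, in the classes $[A_i]-[E]$. They meet $E$ transversally and positively in six distinct points.

Let $V_2=T^2\times T^2$ carry a product form in which each factor has area $6-\epsilon$. Put $D_7=T^2\times\{0\}$ and $D_8=\{0\}\times T^2$. Let $\alpha,\beta\subset T^2\setminus\{0\}$ be standard circles meeting once, and let $\alpha'$ be a nearby parallel copy of $\alpha$. Define
\[
T=\alpha\times\alpha,\qquad T'=\alpha'\times\alpha',\qquad T^*=\beta\times\beta .
\]
These are Lagrangian tori disjoint from $D_7\cup D_8$, and $T^*$ meets $T$ transversally once.

Set $V=V_1\sqcup V_2$ and $D=D_1\cup\dots\cup D_8$. There are ten corners.

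\subsection{The gluing data}
Pair the tori by
\[
1\leftrightarrow7,\qquad 6\leftrightarrow8,\qquad 2\leftrightarrow5,\qquad 3\leftrightarrow4 .
\]
Paired tori have equal area. Arrange the corners in three lists with the following types:
\begin{equation}\label{eq:lists}
\begin{aligned}
\text{first triangle:}&\quad (1,2),\ (5,6),\ (8,7);\\
\text{second triangle:}&\quad (2,3),\ (4,3),\ (4,5);\\
\text{square:}&\quad (2,3),\ (4,3),\ (4,3),\ (4,5).
\end{aligned}
\end{equation}
Each unordered pair $\{i,j\}$ occurs as many times as $D_i$ meets $D_j$, so we can use every corner exactly once. In each cyclic list, a type ending in $j$ is followed by a type beginning with $\bar\jmath$. The lists therefore prescribe a bijection between the corners on $D_j$ and those on $D_{\bar\jmath}$.

Choose orientation-preserving diffeomorphisms which act on first homology by
\begin{equation}\label{eq:maps}
\begin{aligned}
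\phi_1&:\ p_1\mapsto[\alpha], &\qquad \phi_2&:\ p_2\mapsto q_5,\quad q_2\mapsto-p_5,\\
\phi_6&:\ p_6\mapsto[\alpha], &\qquad \phi_3&:\ p_3\mapsto q_4,\quad q_3\mapsto-p_4 .
\end{aligned}
\end{equation}
Isotope them to induce the prescribed bijections of corners. Then (G1) and (G2) hold.

From \eqref{eq:lists} we read off $\tau_1=\tau_6=1$ and $\tau_2=\tau_3=2$. Thus (G3) reads $-1+0+1=0$ for the pairs $\{1,7\}$ and $\{6,8\}$, and $-1-1+2=0$ for the pairs $\{2,5\}$ and $\{3,4\}$.

\subsection{Characteristic numbers}
We have $K_V=[E]$, so we need a surface $C$ in the class $[E]+[D]$. Straighten the corners, and let $k_i$ be the number of corners on $D_i$. For $i=1,\dots,8$, the numbers $D_i^2+k_i$ are
\[
0,\ 2,\ 4,\ 4,\ 2,\ 0,\ 1,\ 1 .
\]
They are nonnegative. Hence, over the complement of the corners, $N_i$ has a section $\nu_i$ which equals $1/z$ in each corner chart and has exactly $D_i^2+k_i$ zeros, all transverse and positive. We take these zeros off $E$.

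For small $\delta>0$, the graphs of the $\delta\nu_i$ join along the annuli $z_1z_2=\delta$ to form a surface $D'$ homologous to $D$. It is complex in the corner charts and $C^1$-close to $D$ elsewhere, so it is symplectic. It meets $D$ only at the zeros of the $\nu_i$. It meets $E$ transversally and positively in six points off $D$. Let $C$ be the symplectic smoothing of $D'\cup E$ at those six points.

Proposition~\ref{prop:glue} now gives a closed connected symplectic manifold $X$, which contains $T,T',T^*$ as Lagrangian tori. Since
\[
[C]=\sum_{i=1}^6[A_i]-5[E]+[D_7]+[D_8],
\]
we find
\[
e(X)=1-(-10)=11,\qquad K_X^2=48-25+2=25 .
\]
Therefore $\sigma(X)=(25-22)/3=1$ and $\chi_h(X)=3$.

The surface $C$ is connected in each of $V_1$ and $V_2$, and it meets $D_1$. So $\Sigma$ is connected. As $e(\Sigma)=-50$, its genus is $26$.

\subsection{Minimality}
Note that $b_2^+(X)=2\chi_h(X)-1+b_1(X)\ge5$. Suppose $S\subset X$ is a symplectic sphere of square $-1$, so that $K_X\cdot S=-1$.

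By Taubes \cite{Taubes}, $K_X$ is a Seiberg--Witten basic class. Reflection in $[S]$ is induced by a diffeomorphism, so $K_X-2[S]$ is also basic. By the adjunction inequality \cite{KM}, basic classes vanish on embedded tori of square zero. Thus $S\cdot R_j=0$ for all $j$, and Proposition~\ref{prop:glue}(b) gives $S\cdot\Sigma=-1$.

Choose a compatible almost complex structure $J$ for which $\Sigma$ is holomorphic. By \cite{McDuff} and Gromov compactness, the exceptional class $[S]$ is represented by a union of $J$-holomorphic spheres. None has image $\Sigma$, because $\Sigma$ has positive genus. Positivity of intersections gives $S\cdot\Sigma\ge0$, a contradiction. So $X$ is minimal.

\subsection{The fundamental group}
Let $G$ be the quotient of $\pi_1(X\setminus T)$ by the normal closure of the image of $\pi_1(T')$. We must show that $G=1$. Say that a loop \emph{dies} if it is trivial in $G$. This depends only on its free homotopy class in $X\setminus T$, so we need not keep track of base paths.

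Write $\check V_2=P\times P$, where $P$ is a torus with one boundary circle. Then $F_7=P\times\partial P$ and $F_8=\partial P\times P$.

\smallskip
\emph{All meridians of $D$ die.}
Since $\alpha'\times P$ and $P\times\alpha'$ miss $T$, the loops $\alpha'\times\{y\}$ and $\{y\}\times\alpha'$ die for every $y\in P$. Take $y\in\partial P$. Then $P\times\{y\}$ misses $T$, and its boundary is a commutator of $\alpha'\times\{y\}$ and $\beta\times\{y\}$. So $\partial P\times\{y\}$ dies, and likewise $\{y\}\times\partial P$.

Thus every loop on the torus of the first triangle dies. This torus contains fibers of $F_1=F_7$, of $F_6=F_8$, and of $F_2=F_5$. In the square, the ray belonging to $F_2=F_5$ is opposite to a ray belonging to $F_3=F_4$. By Proposition~\ref{prop:glue}(a), the fibers of $F_3=F_4$ die as well.

\smallskip
\emph{All loops in $\check V_1$ die.}
Because the meridians die, the homomorphism $\pi_1(\check V_1)\to G$ factors through $\pi_1(V_1)=\Z^4$. Let $\Lambda\subset\Z^4$ be the kernel of the induced map, and let $\be_1,\dots,\be_4$ be the standard basis of $\Z^4$.

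A loop on $\check D_i$ lifts to the face $F_i=F_{\bar\imath}$, and the lift can be pushed off to either side. So a class in $H_1(D_i)$ dies if and only if its image under $\phi_i$ does. We now apply \eqref{eq:maps}.
\begin{enumerate}
\item The maps $\phi_1$ and $\phi_6$ give $p_1=\be_1\in\Lambda$ and $p_6=\be_3\in\Lambda$.
\item Hence $p_3=\be_1+\be_3$ and $p_4=\be_1-\be_3$ lie in $\Lambda$. The map $\phi_3$ then gives $q_4=\be_2-\be_3-\be_4\in\Lambda$ and $q_3=\be_2+\be_4\in\Lambda$.
\item It follows that $2\be_4\in\Lambda$, so $p_2=\be_1+2\be_4\in\Lambda$. The map $\phi_2$ then gives $q_5=\be_1+\be_4\in\Lambda$.
\end{enumerate}
Thus $\be_4$ and $\be_2$ lie in $\Lambda$, and $\Lambda=\Z^4$.

\smallskip
\emph{The meridian of $T$ and all loops in $\check V_2$ die.}
All loops in $F_7$ and $F_8$ die, since these are also faces of $\check V_1$. Take $y\in\beta\setminus\alpha$. As $P\setminus\alpha$ is connected, $\beta\times\{y\}$ can be moved into $F_7$ in the complement of $T$, so it dies. The punctured torus $T^*\setminus T$ expresses the meridian of $T$ as a commutator of $\beta\times\{y\}$ and $\{y\}\times\beta$. So this meridian dies, and $G$ is a quotient of $\pi_1(X)$. The group $\pi_1(P\times P)$ is generated by loops in its two faces, so it dies too.

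\smallskip
\emph{The remaining loops die.}
Any loop in $X$ can be made disjoint from the corner tori and transverse to the faces. The faces are connected, and loops within either piece die. So the class of a loop in $G$ depends only on its sequence of oriented face crossings. It follows that $G$ is generated by three loops based in $\check V_1$:
\begin{itemize}
\item $a$, which leaves through $F_3$ and returns through $F_4$;
\item $b$, which leaves through $F_5$ and returns through $F_2$;
\item $c$, which leaves through $F_6$, crosses $\check V_2$, and returns through $F_1$.
\end{itemize}
For each list in \eqref{eq:lists}, the boundary of a disk $(\text{disk})\times\{\mathrm{pt}\}$ from Proposition~\ref{prop:glue}(a) is nullhomotopic. Reading off its crossings gives the relations
\[
b^{-1}c=1,\qquad a^2b=1,\qquad a^3b=1 .
\]
Hence $a=b=c=1$ and $G=1$. This proves Theorem~\ref{thm:block}. \qed

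\section{Proof of Theorem~\ref{thm:main}}

Since $T\cdot T^*=\pm1$, the class of $T$ is nonzero in real homology. A small deformation of the form on $X$ therefore makes $T$ symplectic \cite[Lemma 1.6]{Gompf}. Minimality is invariant under deformation \cite{McDuff}. Put $n=\chi-3s\ge2$.

\subsection*{The construction}
Let $\Delta\subset T^2$ be a disk, and let $x,y$ be free generators of $\pi_1(T^2\setminus\operatorname{int}\Delta)$ with boundary word $xyx^{-1}y^{-1}$. The automorphisms
\[
(x,y)\mapsto(xy,y)\qquad\text{and}\qquad(x,y)\mapsto(x,yx)
\]
are induced by Dehn twists of suitable signs. Composing the first with the $m$th power of the second gives an area-preserving diffeomorphism $f$ of $T^2$, equal to the identity near $\Delta$, with
\[
f_*(x)=xy,\qquad f_*(y)=y(xy)^m .
\]
Let $W$ be the product of the mapping torus of $f$ with a circle. It is an aspherical symplectic manifold with $e=\sigma=0$. It contains $\Delta\times T^2$, and the tori $\{\mathrm{pt}\}\times T^2$ are symplectic of square zero.

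Choose $s+2$ of these tori, $L_0,L_1,\dots,L_s$ and $L$. After rescaling the forms, take the symplectic sum \cite{Gompf} of $W$ with $B_n$ along $L_0$, and with a copy of $(X,T)$ along each of $L_1,\dots,L_s$. Choose the framings so that each copy of $T'$ is identified with a torus $\{\mathrm{pt}\}\times T^2$. Call the result $Z_0$. Both $e$ and $\sigma$ add under sums along tori, so
\[
\sigma(Z_0)=s,\qquad \chi_h(Z_0)=3s+n=\chi .
\]

\subsection*{The fundamental group}
We work in $\pi_1(Z_0\setminus L)$. The torus exterior in $B_n$ is simply connected, so the meridian of $L_0$ and all loops on the tori $\{\mathrm{pt}\}\times T^2$ are trivial. By Theorem~\ref{thm:block}, the fundamental group of each copy of $X\setminus T$ has trivial image. In particular the meridians of $L_1,\dots,L_s$ are trivial.

Let $W^\circ=W\setminus(\operatorname{int}\Delta\times T^2)$. The quotient of $\pi_1(W^\circ)$ by the loops on a boundary torus $\{\mathrm{pt}\}\times T^2$ is
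\[
\langle x,y\mid x=xy,\ y=y(xy)^m\rangle\cong\Z/m .
\]
The commutator $\partial\Delta$ is trivial in this group. The meridian of $L$ is a product of conjugates of $\partial\Delta$ and of the inverses of the other meridians, so it is trivial too. By van Kampen's theorem, $\pi_1(Z_0\setminus L)$ is a quotient of $\Z/m$.

Conversely, the surjection $\pi_1(W^\circ)\to\Z/m$ is trivial on $\partial W^\circ$, so it extends over $Z_0$. Hence
\[
\pi_1(Z_0\setminus L)\cong\pi_1(Z_0)\cong\Z/m,
\]
and the boundary of a tubular neighborhood of $L$ has trivial image in this group.

For $g\ge1$, let $Z_g$ be the result of knot surgery \cite{FS} on $L$, using the connected sum of $g$ trefoils. This knot is fibered, so $Z_g$ is a symplectic sum of $Z_0$ with an aspherical surface bundle over a torus. It has the same $e$ and $\sigma$ as $Z_0$. A knot group is normally generated by a meridian, so $\pi_1(Z_g)\cong\Z/m$.

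\subsection*{Minimality}
Usher's theorem \cite{Usher} implies that a symplectic sum of minimal manifolds along tori is minimal, provided neither summand is an $S^2$-bundle over a torus.

The universal cover $\widetilde Z_g$, with the pulled-back form, is obtained from an $m$-fold cover of $W$ by successive sums along tori. The other summands are copies of $B_n$, of $X$, and of the aspherical bundle. Take the sums in that order. Then every summand and every partial sum is aspherical or has $e>0$, so none is an $S^2$-bundle over a torus. Thus $\widetilde Z_g$ is minimal. So is $Z_g$, since an exceptional sphere would lift. The deck group acts freely and symplectically.

\subsection*{The homeomorphism type of the cover}
The tori $T$ and $T^*$ span a hyperbolic summand of the intersection form of $X$. Its orthogonal complement is unimodular of signature one, and is therefore odd. A class of odd square orthogonal to $[T]$ is represented by an embedded surface in $X\setminus T$. This surface survives in $Z_g$, where its fundamental group has trivial image. It therefore lifts to a surface of odd square in $\widetilde Z_g$.

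The simply connected manifold $\widetilde Z_g$ has $\chi_h=m\chi$ and $\sigma=ms$. Its form is odd and indefinite, with
\[
b_2^+=2m\chi-1,\qquad b_2^-=2m\chi-ms-1 .
\]
By Freedman's theorem \cite{Freedman}, it is homeomorphic to the stated connected sum. Its Seiberg--Witten invariant is nonzero \cite{Taubes}. The invariant of the connected sum vanishes, since that manifold splits into two summands with $b_2^+>0$. So the two are not diffeomorphic.

\subsection*{Infinitely many examples}
The $m$ lifts of $L$ have simply connected complement in $\widetilde Z_0$, and $\widetilde Z_g$ is obtained by knot surgery on all of them. Let $t_1,\dots,t_m$ be their classes in the group ring $\Z[H_2(\widetilde Z_0)]$. The knot surgery formula \cite{FS}, in the form given in \cite[Lecture 3]{FS6}, yields
\[
\mathcal{SW}(\widetilde Z_g)=\mathcal{SW}(\widetilde Z_0)\cdot Q^{\,g},\qquad Q=\prod_{j=1}^m\bigl(t_j^2-1+t_j^{-2}\bigr).
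\]
The lifts have the same positive symplectic area, so some unitary character of $H_2(\widetilde Z_0)$ sends every $t_j^2$ to $-1$. At this character $|Q|=3^m$. Since $\mathcal{SW}(\widetilde Z_0)$ is a nonzero Laurent polynomial, there is a nearby character at which it is nonzero and $|Q|>1$.

Evaluating there shows that the sum of the absolute values of the coefficients of $\mathcal{SW}(\widetilde Z_g)$ tends to infinity with $g$. This sum is a diffeomorphism invariant. Hence infinitely many of the $\widetilde Z_g$ are pairwise nondiffeomorphic, which completes the proof. \qed

\end{document}
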